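\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbf F}
\newcommand{\HH}{\mathbf H}

\begin{document}

\title[A short proof of the equivariant normal form]{A short proof of the equivariant normal form for nondegenerate singular orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miranda and Zung proved that an integrable Hamiltonian system with a compact symmetry group is equivariantly equivalent to a linear model near a compact nondegenerate orbit. We give a short proof of their theorem, including its analytic and parametric versions, by averaging one vector field and straightening it with one flow. As in their work, the starting point is the Vey--Eliasson theorem at a fixed point. We need it without parameters, and we do not need a torus action.
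\end{abstract}
\maketitle

\section{Introduction}

An integrable Hamiltonian system on a symplectic manifold $(M^{2n},\omega)$ is described by its moment map
\[
\F=(F_1,\dots,F_n):M\to\R^n,
\]
whose components Poisson commute and are independent almost everywhere. Their flows define a local action of $\R^n$. The connected components of the level sets of $\F$ are the fibres of a singular Lagrangian fibration. We study this fibration near a compact orbit $O$, which is a torus of some dimension $m\le n$.

For $m=n$ it is described by the action-angle theorem of Liouville, Mineur and Arnold. When $O$ is a nondegenerate fixed point, Vey \cite{Vey} and Eliasson \cite{El1,El2} showed that it is symplectically equivalent to the fibration of the quadratic part of $\F$. Starting from this result, Miranda and Zung \cite{MZ} obtained a linear model for every $m$, compatible with any compact group of symmetries. Their proof studies the exponential map of the automorphism group of the model, and uses a torus action from \cite{Zung} and the fixed point theorem with parameters. It then linearizes the symmetries in the transverse and the angular directions separately, correcting the symplectic form along the way.

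We replace these steps by the construction of a single vector field. The linear model carries dilations which rescale the symplectic form and permute the fibres. Any vector field with the same basic properties as their generator can be straightened by a flow. The symmetries that preserve it then become homogeneous, and therefore linear. The properties in question are affine conditions, so they survive averaging. It remains to find one such field on a whole neighborhood of $O$, and this comes down to solving $m$ linear equations.

\section{Preliminaries and statement of the main result}

Our convention is $\iota_{X_f}\omega=-df$. A \emph{first integral} is a local function that commutes with every $F_i$. On the dense open set where $d\F$ has rank $n$, the first integrals are locally the functions of $\F$. We freely compose $\F$ with invertible affine maps. In the analytic case, read ``real analytic'' for ``smooth'' throughout.

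\subsection{Nondegenerate orbits}
Let $d\F$ have rank $m$ at a point $o$, and put $k=n-m$. The Darboux--Carath\'eodory theorem gives Darboux coordinates $(p,q,w)\in\R^m\times\R^m\times\R^{2k}$ centred at $o$ in which, after an affine change of $\F$,
\begin{equation}\label{DC}
F_i=p_i\quad(i\le m),\qquad F_j=F_j(p,w),\quad F_j(0)=0,\quad dF_j(0)=0\quad(j>m).
\end{equation}
The point $o$ and its orbit are \emph{nondegenerate} if the quadratic parts of the functions $F_j(0,w)$, $j>m$, span a Cartan subalgebra $\mathfrak c$ of $\mathfrak{sp}(2k,\R)$.

In that case no nonzero linear form commutes with $\mathfrak c$, and $\mathfrak c$ is its own centralizer. A first integral $a$ does not depend on $q$, so the terms of degree one and two in $\{a,F_j\}|_{p=0}=0$ give
\begin{equation}\label{jet}
a=a(o)+\textstyle\sum c_ip_i+a_2(w)+R,\qquad c_i\in\R,\quad a_2\in\mathfrak c,
\end{equation}
where $R$ lies in the ideal generated by the monomials $p_ip_j$, $p_iw_j$ and $w_iw_jw_l$.

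\subsection{The Williamson type}
By \cite{Wil}, there are linear Darboux coordinates $z$ on $\R^{2k}$, grouped into blocks $z_\alpha=(x,y)$, in which $\mathfrak c$ has a basis $h=(h_1,\dots,h_k)$ made of
\begin{itemize}
\item $x^2+y^2$, for each of $k_e$ elliptic blocks $(x,y)\in\R^2$;
\item $xy$, for each of $k_h$ hyperbolic blocks $(x,y)\in\R^2$;
\item $\operatorname{Re}xy$ and $\operatorname{Im}xy$, for each of $k_f$ focus-focus blocks $(x,y)\in\C^2$.
\end{itemize}
The symplectic form $\omega_z$ is the sum over the blocks of $\operatorname{Re}(dx\wedge dy)$. The triple $(k_e,k_h,k_f)$ is the \emph{Williamson type}.

Let $C$ be the group of linear symplectic maps preserving $h$. Its elements commute with $\mathfrak c$. Hence they rotate the elliptic blocks and act on the others by $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$, with $\zeta$ in $\R^*$ or $\C^*$. Thus $C=C_0\times\{\pm1\}^{k_h}$, where $C_0$ consists of the time-one maps $e^\tau$ of the Hamiltonians $\tau\cdot h$, $\tau\in\R^k$.

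\subsection{The linear model}
Let $V=D^m\times\T^m\times D^{2k}$, where $\T^m=\R^m/\Z^m$ and $D^m$, $D^{2k}$ are small balls. We give it the coordinates $(p,q,z)$, the form $\omega_0=\sum dp_i\wedge dq_i+\omega_z$ and the moment map $\HH=(p,h)$. The maps
\[
(T,L):(p,q,z)\mapsto(p,q+T,Lz),\qquad L\in C,
\]
are called \emph{linear}. A \emph{linear model} is the system $\HH$ on $V/\Gamma$, where $\Gamma$ is a finite group of linear maps acting freely. A group action on $V/\Gamma$ is \emph{linear} if it is induced by an action on $V$ by linear maps.

\begin{thm}[Miranda--Zung {\cite[Theorem 2.1]{MZ}}]\label{main}
Let $O$ be a compact nondegenerate orbit. Let a compact Lie group $G$ act symplectically near $O$, preserving $\F$ and $O$. Then there is a symplectomorphism $\phi$ from a neighborhood of $O$ onto a linear model $V/\Gamma$ of the same Williamson type, which sends $O$ to $\{p=z=0\}$, sends fibres to fibres, and makes the action of $G$ linear. If the data are real analytic, so is $\phi$. If the data depend smoothly or analytically on a local parameter, so does $\phi$.
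\end{thm}

Besides the classical facts above, we quote only the following theorem.

\begin{thm}[Vey \cite{Vey}, Eliasson \cite{El1,El2}]\label{VE}
At a nondegenerate fixed point of a smooth (resp.\ analytic) integrable system, there are smooth (resp.\ analytic) Darboux coordinates $z$, centred at that point, in which $\{F_i,h_j\}=0$ for all $i,j$.
\end{thm}

\noindent Remarks.

1) For trivial $G$, several cases precede \cite{MZ}: one degree of freedom \cite{CV}, elliptic orbits \cite{DM,El2}, analytic systems \cite{Ito}, and hyperbolic circles in dimension four \cite{CVN,CM}. For later treatments of the analytic case, based on torus actions, see \cite{Kud,KO}.

2) Theorem \ref{VE} is also the starting point of \cite{MZ}, and we do not reprove it. Its smooth version goes back to the thesis \cite{El1}. The article \cite{El2} treats the elliptic case, and complements appear in \cite{MVN,VNW,Cha}. As observed in \cite{KO}, it is unclear whether a complete proof for all mixed types is in print. The smooth case of Theorem \ref{main} rests on this statement here, as it does in \cite{MZ}. We apply it once, to a system with additional hyperbolic blocks.

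3) Deriving a normal form from an Euler-like vector field, and making it equivariant by averaging, is the method of Bursztyn, Lima and Meinrenken \cite{BLM,Mei}. Our weights are those used in \cite{Mei} for isotropic submanifolds, and the computation in Lemma \ref{moser} comes from these papers. Rescaling also appears in \cite[Corollary 3.4]{MZ}. Writing a first integral as a function of $\HH$ on each of several sectors is a familiar device, and the last step of our proof is a Floquet reduction. We have not seen the arguments of Propositions \ref{cover} and \ref{field} elsewhere.

4) For smooth systems with hyperbolic blocks, $\F$ need not be a function of $\HH$, and a symmetry of $\F$ need not preserve $\HH$ in a given normalizing chart. We assume neither property.

\medskip
Section 3 introduces dilation fields and settles the case of a fixed point. Its lemmas hold for every $m$. Section 4 constructs an invariant dilation field near $O$ and completes the proof.

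\section{Dilation fields and the case of a fixed point}

Let $\widetilde V=\R^m\times\R^m\times\R^{2k}$, with $\omega_0$, $\HH$ and linear maps as above. Objects on $\widetilde V$ will be germs along $Z=\{p=z=0\}$. Put
\[
\delta_t(p,q,z)=(t^2p,q,tz),\qquad E_0=2p\cdot\partial_p+z\cdot\partial_z,
\]
so that $\delta_{e^\tau}$ is the flow of $E_0$. We write $f=O(3)$ if $f$, $df$ and $\partial_z^2f$ vanish on $Z$. By Taylor's formula, $t^{-3}f\circ\delta_t$ then extends smoothly to $t=0$.

A \emph{normal covering} is a local symplectomorphism $\pi:\widetilde V\to M$ which restricts to a covering $Z\to O$, and such that the components of $\F\circ\pi$ commute with those of $\HH$. We write $\F$ for $\F\circ\pi$. Where $\F$ and $\HH$ are both regular, their Hamiltonian fields span orthogonal, hence equal, Lagrangian spaces. So they have the same first integrals, which we regard as functions of $(p,z)$. By \eqref{jet} applied to the system $\HH$, we have $\F=\F(O)+A\HH+O(3)$ for some matrix $A$, and $A$ is invertible because $O$ is nondegenerate. In any normal covering we may therefore assume
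\begin{equation}\label{lead}
\F=\HH+O(3).
\end{equation}

Let $B$ be the box in $(p,z)$-space where each $p_i$, each elliptic block, and each $x$ and $y$ of the other blocks has modulus at most $r$. Prescribing the sign of $x$ in each hyperbolic block cuts $B$ into $N=2^{k_h}$ closed \emph{sectors}.

\begin{lemma}\label{sector}
Let $r$ be small and let $\xi,\eta$ lie in the same sector. Then $\F(\xi)=\F(\eta)$ if and only if $\HH(\xi)=\HH(\eta)$. In that case $a(\xi)=a(\eta)$ for every first integral $a$ on $B$.
\end{lemma}

\begin{proof}
From the interior of the sector, remove the points where an elliptic block or a focus-focus coordinate $x$ vanishes. On the remaining dense subset, $\HH$ is a submersion onto a convex set. Its fibres are products of circles, intervals and annuli, so they are connected. Hence $a=g\circ\HH$ there, with $g$ smooth.

The flows of a block preserve $a$ and fix no nonzero covector of that block. So $\partial_{z_\alpha}a$ vanishes on $\{z_\alpha=0\}$, and
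\begin{equation}\label{est}
|\partial_{z_\alpha}a|\le|z_\alpha|\,\sup\nolimits_B|\partial_z^2a|.
\end{equation}
The gradients of the one or two functions $h_j$ of this block are orthogonal and have length at least $|z_\alpha|$. The chain rule therefore bounds $dg$. By convexity and continuity,
\[
|a(\xi)-a(\eta)|\le K\,\sup\nolimits_B\big(|\partial_pa|+|\partial_z^2a|\big)\,|\HH(\xi)-\HH(\eta)|,
\]
where $K$ depends only on $n$. Thus $\HH(\xi)=\HH(\eta)$ implies $a(\xi)=a(\eta)$. Now apply the inequality to $\F-\HH$. By \eqref{lead}, the constant is less than $1$ for small $r$, so $\F(\xi)=\F(\eta)$ implies $\HH(\xi)=\HH(\eta)$.
\end{proof}

Each of $\F$ and $\HH$ thus takes at most $N$ values on a level set of the other. Consequently \emph{they have the same fibres}.

Call a vector field $Y$ \emph{foliate} if the functions $YF_i$ are first integrals. By the chain rule on the regular set, $Y$ then takes every first integral to a first integral. In a normal covering we may test this on $\HH$ instead of $\F$. A \emph{dilation field} is a vector field $E$ near $O$ (or near $Z$, in a normal covering) such that
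\begin{itemize}
\item[(a)] $\mathcal L_E\omega=2\omega$;
\item[(b)] $E$ vanishes on $O$, and its linearization induces the identity on $TO^\omega/TO$;
\item[(c)] $E$ is foliate.
\end{itemize}
These conditions are affine in $E$. They are invariant under \emph{symmetries}, by which we mean symplectomorphisms preserving $\F$ and $O$ (or $Z$). Hence the average of a dilation field over a compact group of symmetries is a dilation field.

In a normal covering, the dilation fields are exactly the fields
\begin{equation}\label{param}
E=E_0+X_f,\qquad f=O(3),\quad X_f\text{ foliate}.
\end{equation}
Indeed, $E_0$ is a dilation field, and (a) says that $E-E_0=X_f$ for some $f$ with $f(0)=0$. Condition (b) then says that $df$ and $\partial_z^2f$ vanish on $Z$.

\begin{lemma}\label{moser}
Let $\pi$ be a normal covering and $E$ a dilation field near $Z$. There is a symplectomorphism $\chi$, fixing $Z$ pointwise, such that $\chi^*E=E_0$ and $\pi\circ\chi$ is a normal covering.
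\end{lemma}

\begin{proof}
Write $E$ as in \eqref{param}. For $0\le t\le1$ let $Y_t$ be the Hamiltonian field of $t^{-3}f\circ\delta_t$, and put $E_t=E_0+tY_t$. For $t>0$ we have $E_t=\delta_t^*E$, so
\[
t\,\partial_tE_t=[E_0,E_t]=-t\,[Y_t,E_t].
\]
Since $Y_t$ vanishes on $Z$, its flow $\chi_t$ exists near $Z$ up to time one. The identity above shows that $\chi_t^*E_t$ is constant. Thus $\chi=\chi_1$ satisfies $\chi^*E=E_0$.

The fields $Y_t$ are foliate, because $\delta_t$ only rescales $\omega_0$ and $\HH$. Their flow therefore preserves the foliation defined by $\HH$ along each trajectory that avoids the singular set $\bigcup_\alpha\{z_\alpha=0\}$. This set has codimension at least two, so almost every trajectory avoids it. Hence $\F\circ\chi$ commutes with $\HH$ almost everywhere, and so everywhere.
\end{proof}

\begin{lemma}\label{linear}
In a normal covering, every symmetry $\psi$ that preserves $E_0$ is linear.
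\end{lemma}

\begin{proof}
The map $\psi$ commutes with $\delta_t$ for $0<t\le1$. By \eqref{lead} it preserves $\HH=\lim_{t\to0}t^{-2}\F\circ\delta_t$. In particular it preserves $p_i$ and $X_{p_i}=\partial_{q_i}$, so
\[
\psi(p,q,z)=(p,\;q+T(p,z),\;L(p,z)).
\]
Commutation with $\delta_t$ gives $T(t^2p,tz)=T(p,z)$ and $L(t^2p,tz)=tL(p,z)$. Letting $t\to0$, we see that $T$ is constant and that $L$ is a linear function of $z$ alone. It preserves $\omega_z$ and $h$, so it belongs to $C$.
\end{proof}

This already linearizes $G$ when $O$ is a point. Take the chart of Theorem \ref{VE}, average $E_0$ over $G$, and apply Lemmas \ref{moser} and \ref{linear}.

\section{The general case}

Fix $o\in O$ and coordinates \eqref{DC}. For $q\in\R^m$, let $\Phi^q$ be the time-one map of $\sum_{i\le m}q_iX_{F_i}$. It is defined near $O$, since $O$ is compact. The map $q\mapsto\Phi^q(o)$ identifies $O$ with $\R^m/\Lambda$ for a lattice $\Lambda$.

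\begin{prop}\label{cover}
There is a normal covering $\pi$ with $\pi(0,q,0)=\Phi^q(o)$.
\end{prop}

\begin{proof}
We first find a chart at $o$, by placing a copy of this point next to a fixed point of another system. Using \eqref{DC}, define near the origin of $\R^{2m}\times\R^{2k}$ the integrable system
\[
\widehat\F(u,v,w)=\F(u_1v_1,\dots,u_mv_m,w),
\]
where the first factor carries the form $\sum du_i\wedge dv_i$. Its quadratic part is spanned by the $u_iv_i$ and $\mathfrak c$, so the origin is a nondegenerate fixed point. Theorem \ref{VE} gives a system $\widehat h$, quadratic in suitable coordinates, that commutes with $\widehat\F$ near the origin. For small $\varepsilon>0$ its domain contains the point $\hat o$ where $u=(\varepsilon,\dots,\varepsilon)$, $v=0$, $w=0$. The symplectic substitution
\[
p_i=u_iv_i,\qquad q_i=\log(\varepsilon/u_i)
\]
identifies $\widehat\F$ near $\hat o$ with $\F$ near $o$.

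The blocks of $\widehat h$ that do not vanish at $\hat o$ are regular there, and we apply the Darboux--Carath\'eodory theorem to them. This gives Darboux coordinates $(p',q',z)$ centred at $o$ in which $\F$ commutes with a model system $(p',h(z))$. Both systems are nondegenerate at $o$. Applying \eqref{jet} to each, we find that their differentials at $o$ span the same space and that their Cartan subalgebras agree. So $h$ has the Williamson type of $O$, and $(F_1,\dots,F_m,z)$ are coordinates on the slice $\{q'=0\}$.

Let $\iota(p,z)$ be the point of the slice with coordinates $(p,z)$, and put
\[
\pi(p,q,z)=\Phi^q(\iota(p,z)).
\]
Then $F_i\circ\pi=p_i$ and $\pi_*\partial_{q_i}=X_{F_i}$ for $i\le m$. The closed form $\pi^*\omega-\omega_0$ is therefore annihilated by the $\partial_{q_i}$. Its restriction to $\{q=0\}$ is zero, so it vanishes. The functions $h_j(z)$ of the chart are invariant under $\Phi^q$, so near $0$ they pull back to the $h_j(z)$ of $\widetilde V$. Thus $\F\circ\pi$ commutes with $\HH$ near $0$, and along all of $Z$ by invariance in $q$.
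\end{proof}

A symmetry $g$ near $O$ commutes with the $\Phi^q$, so it acts on $O$ by a translation. Each lift of this translation to $Z$ extends uniquely to a symmetry $\tilde g$ along $Z$ with $\pi\circ\tilde g=g\circ\pi$. The lifts of the identity are the deck transformations $\gamma_T$, $T\in\Lambda$, where $\gamma_T$ translates $Z$ by $T$.

\begin{lemma}\label{finite}
Let $\nu=N!$. For every $T\in\Lambda$, the map $\gamma_{\nu T}$ fixes all first integrals.
\end{lemma}

\begin{proof}
Put $\gamma=\gamma_T$ and let $a$ be a first integral. Choose a box as in Lemma \ref{sector} on which the first integrals $a\circ\gamma^j$, $|j|\le\nu$, are defined. For $\xi$ close to $Z$, two of the points $\xi,\gamma\xi,\dots,\gamma^N\xi$ lie over the same sector, say $\gamma^i\xi$ and $\gamma^{i+d}\xi$ with $1\le d\le N$. The map $\F$ takes the same value at both. Lemma \ref{sector}, applied to $a\circ\gamma^{j-i}$, gives $a(\gamma^j\xi)=a(\gamma^{j+d}\xi)$ for $0\le j\le\nu$. Since $d$ divides $\nu$, we get $a(\gamma^\nu\xi)=a(\xi)$.
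\end{proof}

\begin{prop}\label{field}
There is a $G$-invariant dilation field near $O$.
\end{prop}

\begin{proof}
Let $T_1,\dots,T_m$ be a basis of $\nu\Lambda$, and put $\gamma_i=\gamma_{T_i}$. By \eqref{param} we can write
\[
\gamma_i^*E_0=E_0+X_{b_i},\qquad q_j\circ\gamma_i=q_j+\theta_{ij},\qquad b_i=O(3).
\]
By Lemma \ref{finite}, $\gamma_i$ fixes $\HH$. It follows that $(\gamma_i^*E_0)\HH=2\HH=E_0\HH$, and that $\{q_j\circ\gamma_i,\HH\}$ equals the constant $\{q_j,\HH\}$. So the $b_i$ and the $\theta_{ij}$ are first integrals.

On $Z$ the rows of the matrix $(\theta_{ij})$ are the $T_i$, so this matrix is invertible. We can therefore solve
\[
\sum_j\theta_{ij}\,c_j=b_i\qquad(i=1,\dots,m),
\]
and the $c_j$ are first integrals which are $O(3)$. Put $f=\sum c_jq_j$. Then $f=O(3)$, and $X_f$ is foliate because $X_f\HH=-\sum c_j\,\partial_{p_j}\HH$. Since $\gamma_i$ fixes the $c_j$, we have $f\circ\gamma_i=f+b_i$. Hence $E_0-X_f$ is a dilation field invariant under every $\gamma_i$.

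Its average over the finite group $\Lambda/\nu\Lambda$ descends to a dilation field near $O$. Restrict this field to a $G$-invariant neighborhood and average it over $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E$ be the field of Proposition \ref{field}. By Lemma \ref{moser} we may assume that $\pi^*E=E_0$. By Lemma \ref{linear}, the deck transformations and all lifts of elements of $G$ are then linear.

\smallskip
\emph{The quotient.} Choosing logarithms in $C_0$ on a basis of $\Lambda$, we write $\gamma_T=(T,e^{\ell T}\sigma_T)$, where $\ell:\R^m\to\R^k$ is linear and $\sigma:\Lambda\to\{\pm1\}^{k_h}$ is a homomorphism. The time-one map of the Hamiltonian $(\ell q)\cdot h(z)$ is
\[
\Theta(p,q,z)=\big(p-\ell^{\top}h(z),\;q,\;e^{\ell q}z\big).
\]
It preserves $E_0$, transforms $\HH$ linearly, and satisfies $\Theta^{-1}\circ(T,L)\circ\Theta=(T,e^{-\ell T}L)$. After replacing $\pi$ by $\pi\circ\Theta$, we have $\gamma_T=(T,\sigma_T)$. After a linear symplectic change of $(p,q)$, we also have $\ker\sigma=\Z^m$.

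The finite group $\Gamma=\Lambda/\Z^m$ now acts freely and linearly on $V$. The map $\pi$ descends to $V/\Gamma$ and sends the central torus bijectively onto $O$. For small balls it is therefore a symplectic embedding, and we let $\phi$ be its inverse. By Lemma \ref{sector}, $\phi$ sends fibres to fibres.

\smallskip
\emph{The group.} Near the central torus, $G$ acts through a continuous homomorphism $G\to(\T^m\times C)/\Gamma$. Its image is compact, so it acts orthogonally on $z$ and preserves $V/\Gamma$. The given action and this one both commute with the contractions $\delta_t$, so they agree on all of $V/\Gamma$. Since $\Gamma$ embeds in $\{\pm1\}^{k_h}$, we can choose a complement $\Sigma$ to its image there. Then
\[
\T^m\times C=\Gamma\times(\T^m\times C_0\times\Sigma).
\]
The homomorphism thus lifts to $\T^m\times C$, and the action of $G$ is linear.

\smallskip
\emph{Analyticity.} After Theorem \ref{VE}, the construction of $\phi$ uses only inverse functions, primitives of closed forms, linear equations, averages over compact groups, the rescaling $t^{-3}f\circ\delta_t$, and flows. All of these preserve analyticity. They also preserve smooth or analytic dependence on parameters.

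\smallskip
\emph{Parameters.} Let the data depend on $s$ near $0$, with $O$ an orbit for $s=0$. Choose Darboux coordinates depending on $s$ in which $F_i=p_i$ for $i\le m$ and $F_j=F_j(s,p,w)$ for $j>m$. Regard the components of $s$ as additional coordinates $p$, and adjoin conjugate variables for them. Near the origin of this enlarged system, the proof of Proposition \ref{cover} gives a chart that preserves $s$ and commutes with translations of the new variables. Fixing $s$ and dividing by these translations, we get a family of charts $\pi_s$. We extend them along $Z$ by the flows $\Phi_s^q$ and arrange \eqref{lead}.

By \eqref{est} applied to $\F-\HH$, the rank in these charts is $m$ only where $z=0$. So for $T$ in a basis of $\Lambda$ we have $\Phi_s^T\pi_s(0)=\pi_s(0,q_T(s),0)$, with $q_T$ smooth and $q_T(0)=0$. The vectors $T-q_T(s)$ form a basis of the period lattice of a compact orbit $O_s=\pi_s(Z)$. This is the only orbit of rank $m$ near $O$ on which $F_1,\dots,F_m$ vanish, so $G$ preserves it. (To obtain a prescribed family of such orbits, first subtract from $\F$ its values on them.)

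The boxes in Lemmas \ref{sector} and \ref{finite} can be taken independent of $s$, and the logarithms defining $\ell$ can be continued in $s$. The construction therefore yields a smooth, or analytic, family $\phi_s$. The signs $\sigma_T$ and the group $\Gamma$ are constant by continuity. So is the linear action of $G$, because the characters of a compact group form a discrete set.
\end{proof}

\end{document}
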